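\documentclass[aip,cha,amsmath,amssymb,reprint]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Desynchronization bifurcation of mutually coupled chaotic systems:
crossover from a square root law to a linear law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how two mutually coupled chaotic oscillators separate when
their synchronized state loses stability. For a uniformly hyperbolic
attractor with a weakly fluctuating transverse growth rate, we prove that
exactly two physical measures bifurcate. The distance between the centers
of the oscillators is asymptotically proportional to
$\sigma\,\Gamma(\kappa+\frac12)/\Gamma(\kappa)$, $\kappa=\lambda/\sigma^2$,
where $\lambda$ is the transverse Lyapunov exponent and $\sigma^2$ measures
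its fluctuations. The relative error is small uniformly in $\kappa$. The
square root law of a pitchfork is the limit $\kappa\to\infty$, while at the
threshold the law is linear. The system transverse Lyapunov exponents have
opposite signs and follow the same curve. We give an explicit model, and we
show that on a network the square root range can be absent altogether.
\end{abstract}

\maketitle

\begin{quotation}
Identical chaotic oscillators can lose synchrony when their coupling is made
too strong. Their attractors then move apart, and the separation has been
described as a pitchfork bifurcation, growing as the square root of the
excess coupling. For a class of chaotic oscillators we prove that this is
one end of a more general law. However weak the chaotic fluctuations of the
transverse growth rate are, they control a window next to the threshold in
which the separation grows linearly. One function with explicit coefficients
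covers both ranges. The oscillators are deterministic and each acts on the
other. No noise or external drive is introduced in the derivation.
\end{quotation}

\section{INTRODUCTION}

The synchronized state of identical chaotic systems is stable when its
transverse Lyapunov exponents (TLEs) are negative \cite{msf}. For R\"ossler
oscillators coupled through one component, stability is lost again at a
large coupling $\varepsilon_c$ \cite{heagy}. Acharyya and Amritkar
\cite{AA} found numerically that the two attractors then split, their
distance $D$ growing as $\sqrt{\varepsilon-\varepsilon_c}$. They introduced
system transverse Lyapunov exponents (STLEs) and found one positive and one
negative. They derived the same properties for a model whose attractors are
fixed points, and conjectured that this pitchfork is the normal form of the
chaotic transition.

The theory of blowout bifurcations and on-off intermittency \cite{blowout}
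suggests a different law. Its usual model is the Stratonovich equation
\begin{equation}
dr=(\lambda r-gr^3)\,dt+\sigma r\circ dW_t .\label{sde}
\end{equation}
The stationary moments of Eq.~(\ref{sde}) are ratios of gamma functions and
vanish linearly in $\lambda$ \cite{SB}. Linear scaling is proved for
stochastic differential equations \cite{bax}, and Aumaitre, Mallick and
P\'etr\'elis obtained it for colored Gaussian noise by resumming a divergent
series \cite{AMP}. For deterministic chaos it has been derived from
stochastic and drift-diffusion approximations \cite{PYF,AAN}. Keller and
Otani \cite{KO} treat deterministic blowouts rigorously. Their systems are
skew products, in which the amplitude does not act on the chaos, and their
results concern the geometry of invariant graphs. Ashwin, Covas and Tavakol
\cite{ACT} showed that such feedback can change the type of intermittency.
It cannot be dropped here, since for quadratic oscillators it is the only
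source of saturation. De Simoi and Liverani \cite{DL} classify the physical
measures of fast-slow maps with feedback, but for a slow variable on a
circle whose drift has nondegenerate zeros. At a blowout the slow variable
$\log|r|$ is unbounded and its drift tends to zero.

In this paper we prove the scaling law for mutually coupled deterministic
flows. The limiting function is the known one of Eq.~(\ref{sde}). What is
new, to our knowledge, is that it governs the infinite time averages of
almost every orbit, with feedback included, and with a relative error that
stays small all the way down to the threshold. We also prove that exactly
two states bifurcate, and we compute their STLEs. We assume uniform
hyperbolicity and weak fluctuations, so the R\"ossler attractor itself is
not covered.

The paper is arranged as follows. In section~\ref{s2} we reduce the coupled
equations to a map and state the result. Section~\ref{s3} contains the
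proof. In section~\ref{s4} we apply it to a chaotic version of the model of
Ref.~\cite{AA}, and in section~\ref{s5} we consider networks.

\section{DESYNCHRONIZATION BIFURCATION}\label{s2}

\subsection{Linear stability and the amplitude map}

Consider, for $x,y\in\mathbb R^n$ and a constant matrix $B$,
\begin{equation}
\dot x=f(x)+\varepsilon B(y-x),\qquad \dot y=f(y)+\varepsilon B(x-y).
\label{sys}
\end{equation}
The field $f$ is $C^\infty$ in $x$ and in finitely many parameters $\delta$.
Fix a coupling $\varepsilon_0$ and put $p=(\varepsilon-\varepsilon_0,\delta)$
and $\eta=|p|$. Let $u=(x+y)/2$ and $z=(x-y)/2$. Small transverse
perturbations obey
\begin{equation}
\dot z=[\nabla f(u)-2\varepsilon B]z,\qquad \dot u=f(u).\label{var}
\end{equation}
We make two assumptions at $p=0$.

(H1) The flow of $f$ has a cross section $\Sigma$ whose smooth return map
$u\mapsto u'$, with return time $\tau$, has a nontrivial, topologically
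mixing, uniformly hyperbolic attractor $\Lambda_0$.

(H2) Let $A(u)$ be the propagator of $z$ in Eq.~(\ref{var}) over one return.
Near $\Lambda_0$ there is a smooth nonvanishing covector field $\ell$ with
$\ell(u')A(u)=\ell(u)$. Along orbits in $\Lambda_0$, products of $A$
contract $\ker\ell$ at a uniform exponential rate.

Thus at $p=0$ one transverse mode is neutral and its growth does not
fluctuate. Varying $p$ switches on both growth and fluctuations. On the
section $u\in\Sigma$ we use the coordinates
\[
r=\ell(u)z,\qquad w=z/r,\qquad U=(u,w),\qquad R=r^2 .
\]

\begin{lemma}\label{l1}
For small $p$ and $R$, the return map $G$ of Eq.~(\ref{sys}) preserves the
sign of $r$ and has the form
\begin{equation}
U'=F_p(U)+R\,H_p(U,R),\qquad R'=R\,e^{b},\qquad
b=a_p(U)-R\,\gamma_p(U,R),\label{map}
\end{equation}
with smooth coefficients and $a_0\equiv0$. The map $F_p$ has a mixing
hyperbolic attractor $\Lambda_p'$ in a trapping region $\mathcal N$
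independent of $p$.
\end{lemma}

\pf The difference vector satisfies exactly
\begin{equation}
\dot z=\Big[\tfrac12\int_{-1}^1\nabla f(u+tz)\,dt-2\varepsilon B\Big]z .
\label{exact}
\end{equation}
Hence $z'=A^0z$ with $A^0$ smooth in $(u,z,p)$. By the exchange symmetry,
$A^0$ and $u'$ are even in $z$. So $r'/r=\ell(u')A^0w$ and
$w'=A^0w/(r'/r)$ are smooth and even in $r$, and therefore smooth in $R$
\cite{whitney}. By (H2), $r'/r=1$ at $p=r=0$. There $w'=A(u)w$ contracts the
affine fibers $\ell(u)w=1$ in an adapted norm. The attractor of $F_0$ is
thus a continuous graph over $\Lambda_0$, and it is mixing and hyperbolic.
These properties persist for small $p$. \eop

We write $F=F_p$ and $\Lambda=\Lambda'_0$. An overbar denotes the mean with
respect to the Sinai-Ruelle-Bowen (SRB) measure of $F_p$. Put
\[
m=\bar a_p,\qquad \Phi=a_p-m,\qquad c_k=\overline{\Phi\,(\Phi\circ F^k)},
\qquad v=c_0+2\sum_{k\ge1}c_k\ge0 .
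\]
Let $\bar\gamma$ be the mean of $\gamma_0(\cdot,0)$ at $p=0$, and define
\begin{equation}
\lambda=\frac{m}{2\bar\tau},\qquad \sigma^2=\frac{v}{4\bar\tau},\qquad
g=\frac{\bar\gamma}{2\bar\tau}.\label{coef}
\end{equation}
Here $\lambda$ is the largest TLE, $\sigma^2$ is the diffusion constant of
the logarithmic transverse growth, and $g$ is a Landau coefficient. We
assume saturation and nondegeneracy.

(H3) $\gamma_0(U,0)>0$ on $\Lambda$.

(H4) $|\lambda|+\sigma^2\ge c\,\eta^2$ for some $c>0$ and all small $p$.

SRB means are $C^1$ in $p$ \cite{ruelle}, and correlation sums are
continuous in $p$. Hence $v$ equals the variance of the linear part of $a_p$,
evaluated for $F_0$, up to $o(\eta^2)$. For scalar $\delta$, (H4) therefore
holds if $\partial_\varepsilon\lambda\ne0$ and the derivative of $a_p$ along
the curve $\lambda=0$ is not a coboundary on $\Lambda$.

\subsection{System transverse Lyapunov exponents}

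Following Ref.~\cite{AA}, let $\lambda_x$ be the largest Lyapunov exponent
of $\dot\zeta=[\nabla f(x(t))-2\varepsilon B]\zeta$ along a solution of
Eq.~(\ref{sys}). Define $\lambda_y$ in the same way from $y(t)$.

At $p=0$, let $e(t)$ solve Eq.~(\ref{var}) with $e(0)=w$, and let $\ell(t)$
solve the adjoint equation with $\ell(0)=\ell(u)$. Set
\begin{equation}
Z(U)=\int_0^\tau e\,dt,\qquad
Q(U)=\int_0^\tau\ell(t)\,\nabla^2f(u(t))[e,e]\,dt .\label{ZQ}
\end{equation}
We write $e_*=\bar Z/\bar\tau$ and $q=\bar Q/\bar\tau$, both taken at $p=0$.

\subsection{The scaling law}

For $\lambda>0$ define
\begin{equation}
\mathcal M_s=\Big(\frac{\sigma^2}{g}\Big)^{s}\,
\frac{\Gamma(\kappa+s)}{\Gamma(\kappa)},\qquad
\kappa=\frac{\lambda}{\sigma^2},\label{Ms}
\end{equation}
with $\mathcal M_s=(\lambda/g)^s$ if $\sigma=0$. Throughout, $o(1)$ tends to
zero as $\eta\to0$, with no restriction on $\kappa$.

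\begin{theorem}\label{t1}
Assume (H1)--(H4). There are $r_0>0$ and a trapping neighborhood
$\mathcal N$ of $\Lambda$ such that, for all small $p\neq0$, the following
holds for Lebesgue almost every initial point with $U\in\mathcal N$ and
$0<|r|<r_0$.

(a) If $\lambda\le0$, the time average of $|x-y|$ is zero.

(b) If $\lambda>0$, the orbit is equidistributed with respect to one of two
ergodic measures $\nu_\pm$, according to the sign of $r$. These measures are
exchanged by $x\leftrightarrow y$ and give no mass to $x=y$. For every fixed
$s>0$,
\begin{equation}
\int|r|^{2s}\,d\nu_\pm=(1+o(1))\,\mathcal M_s .\label{mom}
\end{equation}

(c) If $\lambda>0$, the distance $D$ between the time averages of $x$ and
$y$, and the STLEs, are
\begin{equation}
D=(2|e_*|+o(1))\,\mathcal M_{1/2},\qquad
\lambda_x=(\pm q+o(1))\,\mathcal M_{1/2},\qquad
\lambda_y=(\mp q+o(1))\,\mathcal M_{1/2},\label{main}
\end{equation}
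with the upper signs for $r>0$.
\end{theorem}

Suppose $e_*\ne0$. The two ends of Eq.~(\ref{main}) are
\begin{equation}
D\simeq2|e_*|\sqrt{\lambda/g}\quad(\lambda\gg\sigma^2),\qquad
D\simeq2|e_*|\sqrt{\pi/g}\;\frac{\lambda}{\sigma}\quad(\lambda\ll\sigma^2).
\label{ends}
\end{equation}
If $\partial_\varepsilon\lambda>0$ at $p=0$, then $\lambda$ has a simple
zero $\varepsilon_c(\delta)$. For each fixed small $\delta\neq0$, (H4) gives
$\sigma>0$ at that zero. Hence $D/(\varepsilon-\varepsilon_c)$ stays between
two positive constants as $\varepsilon\downarrow\varepsilon_c$, and
\emph{the critical exponent is $1$}. If $q\neq0$, the STLEs have opposite
signs and $|\lambda_{x,y}|/D\to|q|/(2|e_*|)$ throughout the crossover. If
$\kappa$ has a finite positive limit, Eq.~(\ref{mom}) shows that
$gr^2/\sigma^2$ converges in law to a gamma distribution.

\section{DERIVATION OF THE SCALING LAW}\label{s3}

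A diffusion approximation on finite times would not give a relative error as
$\kappa\to0$. We work instead with the invariant measures directly. We show
that their moments obey an approximate form of the functional equation of
the gamma function, in which each error is small compared with one of the
retained terms. Sections~\ref{3a}--\ref{3d} use only Eq.~(\ref{map}) with
the properties in Lemma~\ref{l1}, (H3), and $|m|+v\ge c\eta^2$. The constants
$C$ and $\theta<1$ do not depend on $p$, but may depend on a fixed moment
order $s$. The Lipschitz norm is written $\|\cdot\|$.

\subsection{Unstable leaves}\label{3a}

Choose $\mathcal N$ and $r_0$ so small that $\gamma\ge\gamma_*>0$,
$\partial_Rb\le-\gamma_*/2$, and $Re^b$ increases with $R$. Since
$a_p=O(\eta)$ in $C^2$, there is $R_*=O(\eta)$ such that
$b\le-\gamma_*R/2$ for $R\ge R_*$. Every orbit therefore enters and remains
in the region
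\begin{equation}
R\le R_*\le C\eta,\qquad\text{where}\quad |b|+|\partial_Ub|\le C\eta .
\label{trap}
\end{equation}

In the coordinates $(U,\pm\sqrt R)$ the map $G$ is smooth and $C^1$ close to
$F_0\times\mathrm{id}$. Its attractor is thus partially hyperbolic, and is
laminated by strong unstable leaves with uniform $C^2$ bounds. With
$L=\log R$, tangent vectors evolve by
\[
dU'=\nabla F\,dU+O(R)(|dU|+|dL|),\qquad
dL'=dL+O(\eta)|dU|+O(R)|dL| .
\]
So the cone $|dL|\le C\eta|dU|$, with $dU$ in the unstable cone of $F$, is
invariant. Along every leaf in $R>0$ we obtain
\begin{equation}
|d\log R|\le C\eta\,|dU| .\label{slope}
\end{equation}

Call a disc in $\mathcal N$ \emph{admissible} if it has the unstable
dimension, is tangent to the unstable cone, and has size and curvature
within fixed bounds. An admissible signed measure $\omega$ has a Lipschitz
density on such a disc, vanishing in a fixed collar of the boundary. We
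write $\|\omega\|$ for the norm of this density. We use three classical
facts.

(F1) For Lipschitz $\psi$ and admissible $\omega$,
$|\int\psi\circ F^kd\omega-\bar\psi\int d\omega|\le C\theta^k\|\psi\|\|\omega\|$
\cite{mix}. The constants depend only on hyperbolicity, distortion and
mixing time bounds, so they are uniform in $p$. In particular SRB means are
continuous in $p$, and $|c_k|\le C\eta^2\theta^k$.

(F2) The stable holonomy $h$ between nearby admissible discs is absolutely
continuous. Its Jacobian is $\prod_{k\ge0}j(F^kU)/j'(F^khU)$, where $j$ and
$j'$ are the Jacobians of $F$ along the images of the two discs \cite{mane}.

(F3) A \emph{$u$-state} of $G$ is an invariant probability measure with
absolutely continuous conditionals on strong unstable leaves. Its
conditional densities have uniformly Lipschitz logarithms, and almost all
its ergodic components are $u$-states. For Lebesgue almost every initial
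point, every limit of the empirical measures is a $u$-state \cite{ugibbs}.

The next lemma controls the feedback.

\begin{lemma}\label{l2}
Let $\omega$ be admissible on a disc $W$. Let $\iota$ map $W$ onto an
admissible disc $W'$, with $\iota$ bounded in $C^2$ and
$\|\iota-\mathrm{id}\|_{C^1}\le t$ small. Then
\[
\Big|\int(\psi\circ F^k\circ\iota-\psi\circ F^k)\,d\omega\Big|
\le C\|\psi\|\|\omega\|\min(t,\theta^k).
\]
\end{lemma}

\pf The bound $\theta^k$ follows from (F1), since $\omega$ and
$\iota_*\omega$ have equal mass. For the other bound let $h:W\to W'$ be the
holonomy. The points $U$ and $hU$, and the tangent planes at them, differ by
$O(t)$. Their $k$th images differ by $O(t\theta^k)$, by stable contraction
and contraction of the unstable cone. By (F2) the Jacobian of $h$ is
$1+O(t)$. The density of $\iota_*\omega$ at $hU$ differs from that of
$\omega$ at $U$ by $O(t\|\omega\|)$, since $|hU-\iota U|=O(t)$. Changing
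variables by $h$ and using $|\psi(F^khU)-\psi(F^kU)|\le Ct\|\psi\|$ gives the
claim. \eop

\subsection{Decoupling of the amplitude}

Let $\nu$ be any $u$-state with $\nu(R=0)=0$. Write $\av{\cdot}$ for its
mean, and put
\[
M_s=\av{R^s},\qquad E_s=\av{R^{s+1}|\log R|}.
\]
Splitting the range at $R=\eta^{10}$ gives
\begin{equation}
E_s\le10|\log\eta|\,M_{s+1}+\eta^4M_{s+1/2}.\label{Es}
\end{equation}

Cover the attractor by finitely many foliation boxes, take a partition of
unity in $U$, and disintegrate $\nu$ on the plaques. By (F3), $\nu$ becomes
an integral of measures which project to admissible measures of bounded
norm. Each point belongs to a bounded number of plaques. By
Eq.~(\ref{slope}), $R$ is comparable on a plaque $P$ to its maximum $R_P$,
and $R^s$ has Lipschitz norm $O(R_P^s)$ there.

Let $\bar\psi=0$, and let $\varphi$ have Lipschitz norm at most $K_1+K_2R_P$
on each plaque. Applying (F1) plaque by plaque gives
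\begin{equation}
|\av{(\psi\circ F^k)\,\varphi R^s}|\le
C\theta^k\|\psi\|(K_1M_s+K_2M_{s+1}).\label{E1}
\end{equation}
On a plaque the maps $F(U)$ and $U'=F(U)+RH$ differ by $O(R_P)$ in $C^1$.
Hence Lemma~\ref{l2} gives
\begin{equation}
|\av{[\psi(F^kU')-\psi(F^{k+1}U)]R^se^{sb}}|\le
C\|\psi\|\av{R^s\min(R,\theta^k)}.\label{E2}
\end{equation}

\begin{lemma}\label{l3}
For fixed $s\ge0$ and Lipschitz $\psi$,
\begin{align}
\av{\psi R^s}&=\big[\bar\psi+O(\|\psi\|\eta|\log\eta|)\big]M_s,\label{first}\\
\av{\Phi R^s}&=\Big[s\sum_{k\ge1}c_k+O(\eta|m|)+o(\eta^2)\Big]M_s
+o(1)M_{s+1},\label{second}\\
|\av{\Phi}|&\le o(1)M_1+C\eta^5M_{1/2}.\label{zero}
\end{align}
\end{lemma}

\pf We telescope as in linear response theory \cite{ruelle,dolg}. Take
$\bar\psi=0$ and put $I_k=\av{(\psi\circ F^k)R^s}$. By Eq.~(\ref{E1}),
$I_k\to0$. By invariance, $I_k=\av{\psi(F^kU')R^se^{sb}}$. We sum
$I_k-I_{k+1}$ over $k\ge0$, using Eq.~(\ref{E2}) and
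$\sum_k\min(R,\theta^k)\le CR|\log R|$. The result is
\begin{equation}
\av{\psi R^s}=\sum_{k\ge1}\av{(\psi\circ F^k)(e^{sb}-1)R^s}+O(\|\psi\|E_s).
\label{tele}
\end{equation}
On plaques, $e^{sb}-1$ has norm $O(\eta)$. Also
$E_s\le C\eta|\log\eta|M_s$ by Eq.~(\ref{trap}). This proves
Eq.~(\ref{first}).

Now take $\psi=\Phi$, for which $\|\Phi\|=O(\eta)$. If $s=0$, the sum in
Eq.~(\ref{tele}) vanishes and Eq.~(\ref{Es}) gives Eq.~(\ref{zero}). In
general $e^{sb}-1=s\Phi+sm+O(\eta^2+R_P)$ in the Lipschitz norm on $P$. So
Eqs.~(\ref{Es}), (\ref{E1}) and (\ref{tele}) give
\[
\av{\Phi R^s}=s\sum_{k\ge1}\av{(\Phi\circ F^k)\Phi R^s}
+O(\eta|m|+\eta^3)M_s+O(\eta|\log\eta|)M_{s+1}.
\]
For each fixed $k$, Eq.~(\ref{first}) with $\psi=(\Phi\circ F^k)\Phi$ shows
that the $k$th term is $(c_k+o(\eta^2))M_s$. By Eq.~(\ref{E1}), this term is
also $O(\eta^2\theta^k)M_s$ uniformly in $k$, and so is $c_kM_s$. Dominated
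convergence gives Eq.~(\ref{second}). \eop

\subsection{Moments}

\begin{lemma}\label{l4}
For small $\eta$, a $u$-state with $\nu(R=0)=0$ can exist only if $m>0$. For
every such state and every fixed $s>0$,
\begin{equation}
M_s=(1+o(1))M_s^0,\qquad
M_s^0=\Big(\frac v{2\bar\gamma}\Big)^s\frac{\Gamma(2m/v+s)}{\Gamma(2m/v)},
\label{M0}
\end{equation}
where $M^0_s=(m/\bar\gamma)^s$ if $v=0$.
\end{lemma}

\pf For $s>0$, invariance gives $\av{R^s(e^{sb}-1)}=0$. Therefore
\[
\av{bR^s}+\frac s2\av{b^2R^s}=O(\eta^3)M_s .
\]
Here $b=m+\Phi-R\gamma$ and $b^2=\Phi^2+O(\eta|m|+\eta R)$. We apply
Eq.~(\ref{second}) to $\Phi$, and Eq.~(\ref{first}) to $\Phi^2$ and to
$\gamma=\gamma_0(U,0)+O(\eta)$. This yields
\begin{equation}
(\bar\gamma+o(1))M_{s+1}=\Big[m+\frac{sv}2+O(\eta|m|)+o(\eta^2)\Big]M_s .
\label{rec1}
\end{equation}

The bounded function $b$ equals $\log R'-\log R$. Birkhoff's theorem and
Poincar\'e recurrence then imply $\av b=0$. With Eqs.~(\ref{first}) and
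(\ref{zero}) this reads
\begin{equation}
(\bar\gamma+o(1))M_1=m+O(\eta^5M_{1/2}).\label{rec0}
\end{equation}
In particular $m\ge-C\eta^5$. Together with $|m|+v\ge c\eta^2$, this gives
$m+sv/2\ge c_s(|m|+\eta^2)$ for some $c_s>0$. The errors in
Eq.~(\ref{rec1}) are thus small relative to its main term.

Taking $s=\frac12$ gives $M_{1/2}\le C\eta^{-2}M_{3/2}\le C\eta^{-3/2}M_1$.
So the error in Eq.~(\ref{rec0}) is $o(1)M_1$, however small $M_1$ may be.
It follows that $m>0$, and that for each fixed $s\ge0$
\begin{equation}
M_{s+1}=(1+o(1))\,t_sM_s,\qquad t_s=\frac{m+sv/2}{\bar\gamma}.\label{rec}
\end{equation}

We finish with the argument of Bohr and Mollerup \cite{artin}. The function
$M^0_s$ satisfies Eq.~(\ref{rec}) exactly, and $M_0=M_0^0=1$. This proves
Eq.~(\ref{M0}) for integer $s$. Both $M_s$ and $M^0_s$ are log-convex in
$s$. For $0<s<1$ and an integer $k\ge2$ we therefore have
\[
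\Big(\frac{M_k}{M_{k-1}}\Big)^s\le\frac{M_{k+s}}{M_k}
\le\Big(\frac{M_{k+1}}{M_k}\Big)^s ,
\]
and likewise for $M^0$. Moreover $1\le t_k/t_{k-1}\le k/(k-1)$, whatever the
ratio $m/v$. Using Eq.~(\ref{rec}) $k$ times, we find
\[
(1+o(1))\frac{k-1}k\le\frac{M_s}{M^0_s}\le(1+o(1))\frac k{k-1}.
\]
Let $\eta\to0$ and then $k\to\infty$. All other $s$ follow from
Eq.~(\ref{rec}). \eop

By Eq.~(\ref{coef}), $M_s^0=(1+o(1))\mathcal M_s$ for the pair of
oscillators. The last step used only the recurrence and log-convexity. Hence
in Eq.~(\ref{Ms}) we may change $\lambda$ by $o(\lambda)$ and $\sigma^2$ by
$o(\lambda+\sigma^2)$.

\subsection{Uniqueness of the bifurcating state}\label{3d}

\begin{lemma}\label{l5}
For small $\eta$ there is at most one $u$-state with $\nu(R=0)=0$.
\end{lemma}

\pf We use a Hopf-type argument, as for mostly contracting systems
\cite{BV}. Fix a length $\rho$ much smaller than the plaques, and then
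$\rho_1\ll\rho$. Both are independent of $\eta$.

\emph{Step 1.} Consider two orbits in $0<R\le R_*$ such that
$\alpha_k=|U_k-\tilde U_k|\le\rho_1$ for all $k\ge0$. Put
$d_k=|R_k-\tilde R_k|$ and $l_k=|\log(R_k/\tilde R_k)|$. The difference
$U_k-\tilde U_k$ is a bounded solution of a hyperbolic linear recursion
forced by $O(d_k)$. Hence
\[
\alpha_k\le C\theta^k+C\sum_{i\ge0}\theta^{|k-i|}d_i .
\]
Since $-C\le\partial_Rb\le-\gamma_*/2$, $|\partial_Ub|\le C\eta$ and
$d_k\le R_*l_k$, we also have
\[
l_{k+1}\le l_k-\tfrac12\gamma_*d_k+C\eta\,\alpha_k .
\]
Summing up to any $N$ gives
$\frac12\gamma_*\sum_{k\le N}d_k\le l_0+C\eta(1+\sum_{k\le N}d_k)$. For
small $\eta$ it follows that
\begin{equation}
\sum_{k\ge0}(\alpha_k+d_k)\le C(1+l_0).\label{sum}
\end{equation}

\emph{Step 2.} By (F3) it suffices to exclude two distinct ergodic
$u$-states $\nu$ and $\tilde\nu$ in $R>0$. Choose a Lipschitz function
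$\varphi(U,R)$ whose means for them are $0$ and $1$. Choose plaques $W$ and
$\tilde W$ on which almost every point is generic for $\nu$ and $\tilde\nu$
respectively. As $F_0$ is mixing and $\eta$ is small, we may replace
$\tilde W$ by a plaque in one of its images so that the centers of $W$ and
$\tilde W$ have $U$-distance $\ll\rho_1$.

Every $X$ in a small central disc $W_0\subset W$ then has a partner
$\tilde X\in\tilde W$ with $\alpha_k\le\rho_1$ for all $k$. Indeed, a leaf
that crosses the box of size $\rho_1$ about $U_k$ in the unstable direction
has an image that crosses the box about $U_{k+1}$. We intersect the
resulting nested discs.

Let $J_k$ be the Jacobian of $G^k$ along leaves. The angle $\vartheta_k$
between the leaves at $G^kX$ and $G^k\tilde X$ obeys
$\vartheta_{k+1}\le\theta\vartheta_k+C(\alpha_k+d_k)$, so it is summable by
Eq.~(\ref{sum}). Thus $J_k(X)/J_k(\tilde X)$ is bounded above and below,
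uniformly in $X$ and $k$. The Birkhoff sums of $\varphi$ at $X$ and
$\tilde X$ differ by a bounded amount.

\emph{Step 3.} For large $k$, the average of $\varphi$ over $k$ steps is
below $1/3$ on at least half of $W_0$. In that set choose a maximal family
$X_i$ whose $k$th images are $\rho$-separated along the leaf. Bounded
distortion gives $\sum_i1/J_k(X_i)\ge c'>0$, independently of $k$.

At the first time when the images of $X_i$ and $X_j$ are $\rho$ apart, those
of their partners are at least $\rho/4$ apart. By expansion they remain so
along the leaf. The preimages of the leaf balls of radius $\rho/8$ about the
points $G^k\tilde X_i$ are therefore disjoint. By Step 2 their total volume
is bounded below independently of $k$, and on them the average of $\varphi$
is below $1/3+O(1/k)$. This contradicts its convergence to $1$ almost
everywhere on $\tilde W$. \eop

\subsection{Proof of Theorem~\ref{t1}}

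\emph{Parts (a) and (b).} By (F3), a limit measure of almost every orbit is
a $u$-state. It has the form $t\nu_0+(1-t)\nu$, where $\nu_0$ is the SRB
measure on $R=0$ and $\nu$ is a $u$-state in $R>0$. If $m\le0$,
Lemma~\ref{l4} forces $t=1$. This proves (a).

If $m>0$, we use an argument from persistence theory \cite{pers}. The mean
of $b$ for the limit measure is $tm$, because $\av b=0$ for $\nu$. It is
also a limit of $k^{-1}\log(R_k/R_0)$, which cannot be positive since $R$ is
bounded. Hence $t=0$. By Lemma~\ref{l5} the empirical measures converge to a
unique $\nu$, which is ergodic by (F3). The two signs of $r$ give $\nu_\pm$,
and Lemma~\ref{l4} gives Eq.~(\ref{mom}).

\emph{Part (c).} Take $r>0$. Over one return,
$\int z\,dt=r\,[Z(U)+O(\eta)]$, and the return time is $\tau+O(\eta)$. By
Eq.~(\ref{first}) with $s=\frac12$ and $s=0$, the time average of $x-y=2z$
is $(2e_*+o(1))M_{1/2}$. This is the formula for $D$.

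The matrices $\nabla f(u\pm z)-2\varepsilon B$ differ from the matrix in
Eq.~(\ref{exact}) by $\pm\nabla^2f(u)z+O(r^2)$. Let $A^\pm$ be their
propagators over one return. By variation of constants, Eq.~(\ref{ZQ}), and
the bound $r\le C\sqrt\eta$, we have $A^\pm-A^0=O(r)$ and
\[
\ell(u')(A^\pm-A^0)w=\pm rQ(U)+O(\sqrt\eta\,r).
\]
Iterate a vector close to $w_0$ with $A^\pm$, and normalize its images to
vectors $\zeta_k$ with $\ell(u_k)\zeta_k=1$. The normalized maps contract
the fibers, so
\[
|\zeta_k-w_k|\le C\theta^k+C\sum_{i=1}^k\theta^ir_{k-i}.
\]
Now $\ell(u')A^\pm=\ell(u)+O(\sqrt\eta)$, and $\ell(u_k)$ annihilates
$\zeta_k-w_k$. The logarithmic growth in one step is therefore
\[
\log[\ell(u_{k+1})A^\pm\zeta_k]=\log\frac{r_{k+1}}{r_k}\pm r_kQ(U_k)
+O\big(\sqrt\eta\,[r_k+|\zeta_k-w_k|]\big).
\]
The first term averages to $\av b/2=0$. By Eq.~(\ref{first}) the others
average to $(\pm\bar Q+o(1))M_{1/2}$. The vectors close to $w_0$ span
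$\mathbb R^n$, so this estimate holds for the largest exponent per return.
Dividing by the mean return time gives Eq.~(\ref{main}). The case $r<0$
follows by symmetry. \eop

\section{MODEL SYSTEM}\label{s4}

\subsection{Quadratic nonlinearity}

We take the quadratic model of Ref.~\cite{AA}, with the parameter values
used there, and give each unit a chaotic internal variable $\xi$:
\begin{align}
\dot x_1&=-x_1-2x_2,\nonumber\\
\dot x_2&=x_1+[\tfrac12+\delta K(\xi)]x_2-(x_1+x_2)^2,\label{model}\\
\dot\xi&=Y(\xi)+S(x_1,x_2,\xi).\nonumber
\end{align}
Here $Y$ is any smooth field satisfying (H1), for example a suspended
Smale-Williams solenoid. The feedback $S$ is any smooth function with
$S(0,0,\xi)=0$. The smooth function $K$ has zero mean on the attractor and
a nonzero integral over some periodic orbit. Then $\int_0^\tau K\,dt$ is not
a coboundary, and its correlation sum $\bar\tau\sigma_K^2$ is positive. We
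couple two units with $B=\mathrm{diag}(1,0,\beta I)$, where $\beta$ exceeds
the norm of $\nabla Y$ near the attractor, and we take $\varepsilon_0=3/2$.
The synchronized attractor lies in $x_1=x_2=0$ and satisfies (H1).

At $p=0$ the planar parts $\hat u,\hat z$ of $u,z$ obey
\[
\dot{\hat u}=A_1\hat u+\Pi(\hat u,\hat u)+\Pi(\hat z,\hat z),\qquad
\dot{\hat z}=A_0\hat z+2\Pi(\hat u,\hat z),
\]
where $\Pi(\hat u,\hat z)=(0,-(\hat u_1+\hat u_2)(\hat z_1+\hat z_2))$ and
\[
A_1=\begin{pmatrix}-1&-2\\1&1/2\end{pmatrix},\qquad
A_0=\begin{pmatrix}-4&-2\\1&1/2\end{pmatrix}.
\]
The matrix $A_1$ is stable. The eigenvalues of $A_0$ are $0$ and $-7/2$, and
its right and left null vectors are $e_0=(-1,2)$ and $\ell_0=(1,4)/7$.

Let $\Psi(t,\hat u)$ be the planar propagator of Eq.~(\ref{var}). On the
synchronization manifold, $\hat u(t)$ decays exponentially together with its
derivatives in the initial value, and $e^{tA_0}$ is bounded. Hence $\Psi$
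and its derivatives are bounded, and
$\ell(\hat u)=\lim_{t\to\infty}\ell_0\Psi(t,\hat u)$ is smooth. By
construction $\ell(\hat u)\hat z$ is conserved by Eq.~(\ref{var}). The
kernel of $\ell$ is contracted, by the eigenvalue $-7/2$ and the choice of
$\beta$. This is (H2).

The conservation law, expanded to first order in $\hat u$, gives
$\nabla\ell(0)[A_1\hat u]e_0=-2\ell_0\Pi(\hat u,e_0)$. In the full system at
$p=0$, $r=\ell(\hat u)\hat z$ satisfies
$\dot r=\nabla\ell(\hat u)[\Pi(\hat z,\hat z)]\hat z$. Starting over
$\Lambda$ we therefore have $\dot r=-gr^3+O(r^5)$, with
\[
g=2\ell_0\Pi\big(A_1^{-1}\Pi(e_0,e_0),e_0\big)=\frac{16}{21}.
\]
Thus $\gamma_0(U,0)=2g\tau>0$ on $\Lambda$, which is (H3). The saturation
comes entirely from the feedback of $z$ on $u$.

On $\Lambda$, to first order in $p$,
\[
a_p=2\int_0^\tau\Big[\tfrac27(\varepsilon-\tfrac32)
+\tfrac87\delta K(\xi)\Big]dt .
\]
This gives (H4) and $\lambda=(\frac27+o(1))(\varepsilon-\varepsilon_c)$. For
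$\lambda>0$ it also gives
$\sigma^2=\frac{64}{49}\delta^2\sigma_K^2+o(\lambda+\sigma^2)$. Finally
$q=2\ell_0\Pi(e_0,e_0)=-8/7$.

For $\delta\ne0$, Theorem~\ref{t1} now gives the distance between the
centers in the $(x_1,x_2)$ plane:
\begin{equation}
D=(1+o(1))\frac{4\sqrt{105}}7\,|\delta|\sigma_K\,
\frac{\Gamma(\kappa+\frac12)}{\Gamma(\kappa)},\qquad
\kappa=\frac{7(\varepsilon-\varepsilon_c)}{32\,\delta^2\sigma_K^2}.
\label{Dmodel}
\end{equation}
For $\kappa\gg1$ this is $\sqrt{15(\varepsilon-\varepsilon_c)/2}$, the
result of the fixed point model. For $\kappa\ll1$ it is
$\sqrt{105\pi}\,(\varepsilon-\varepsilon_c)/(8|\delta|\sigma_K)$. The STLEs
have opposite signs, and $|\lambda_{x,y}|/D\to4/(7\sqrt5)$. An arbitrarily
weak chaotic modulation therefore changes the critical exponent of the
proposed normal form from $1/2$ to $1$.

\subsection{Comparison with coupled R\"ossler systems}

For two R\"ossler oscillators Eq.~(\ref{sys}) becomes, exactly,
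\[
\dot u=f(u)+(0,0,z_1z_3),\qquad \dot z=[\nabla f(u)-2\varepsilon B]z .
\]
As in the model, the transverse equation is linear in $z$, so a skew product
approximation would have no saturation at all. The split attractors, the
square root law and the opposite STLEs reported in Ref.~\cite{AA} all agree
with Theorem~\ref{t1} for $\kappa\gg1$.

We have not verified (H1)--(H4) for the R\"ossler system, whose attractor is
not expected to be uniformly hyperbolic. For that system the crossover
remains a conjecture. It predicts that the square root fit fails when
$\lambda$ becomes comparable to $\sigma^2$, and both quantities can be
measured on the synchronized orbit alone.

\section{DISCUSSION}\label{s5}

The master stability equation has the same form on every network \cite{msf},
and it was suggested in Ref.~\cite{AA} that the pitchfork analysis carries
over as well. The nonlinear terms, however, depend on the critical mode.
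Consider
\[
\dot x^{(i)}=f(x^{(i)})-\varepsilon\sum_{j=1}^N\mathcal L_{ij}Bx^{(j)},
\]
where $\mathcal L$ is the Laplacian of a connected undirected graph. Let
$\mu$ be a simple nonzero eigenvalue with eigenvector $V$, normalized by
$N^{-1}\sum V_i^2=1$, and put $V_3=N^{-1}\sum V_i^3$. Assume (H1), and (H2)
with $\varepsilon\mu$ in place of $2\varepsilon$. Assume also that all other
transverse modes contract uniformly over $\Lambda_0$. Let $u$ be the mean of
the $x^{(i)}$, and set $z^{(i)}=x^{(i)}-u$ and
$r=N^{-1}\sum V_i\,\ell(u)z^{(i)}$. Let $\lambda$, $\sigma^2$ and $Q$ refer
to the critical mode.

\begin{theorem}\label{t2}
Assume (H4), and suppose that $V_3Q$ has one strict sign on $\Lambda$. For
small $p$ with $\lambda>0$, almost every orbit with $U\in\mathcal N$, $|r|$
small and $rV_3q<0$ is equidistributed with respect to a single measure
$\nu$. Uniformly in $\lambda/\sigma^2$,
\[
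\int|r|\,d\nu=(1+o(1))\,\frac{2\lambda}{|V_3q|}.
\]
\end{theorem}

\pf Put $w=(z^{(i)}/r)_i$. The construction of Lemma~\ref{l1} gives a map
that is smooth in $(U,r)$, though no longer even in $r$. On $\Lambda$ and at
$p=0$ we have $z^{(i)}=rV_ie+O(r^2)$. The quadratic term in $\dot z^{(i)}$
is $\frac12r^2(V_i^2-1)\nabla^2f[e,e]$. The changes in $u$ and in the return
time are $O(r^2)$, and affect $r'$ only at order $r^3$. Projecting on $V$
and using $\sum V_i=0$, we get
\[
\log(r'/r)=\tfrac12V_3Q(U)\,r+O(r^2).
\]
On the stated side the map therefore has the form (\ref{map}) with $R=|r|$,
$\gamma_0(U,0)=|V_3Q|/2>0$, $m=\lambda\bar\tau$ and $v=\sigma^2\bar\tau$.
Lemmas~\ref{l4} and~\ref{l5} and the proof of Theorem~\ref{t1}(b) apply.
They give $M_1=(1+o(1))\,m/\bar\gamma$. \eop

In this case there is no square root range at all. As an example, place the
units (\ref{model}) on a chain of three nodes. The Laplacian has eigenvalues
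$0$, $1$ and $3$. The mode $V=(-1,2,-1)/\sqrt2$, for which $V_3=1/\sqrt2$,
is critical at $\varepsilon_0=1$. The other mode is stable there, since its
planar matrix has trace $-3/2$ and determinant $1$. We have
$\lambda\simeq\frac37(\varepsilon-\varepsilon_c)$ and $Q=-\frac87\tau$, so
the mean amplitude is
$(1+o(1))\frac{3\sqrt2}4(\varepsilon-\varepsilon_c)$. Multiple critical
eigenvalues, and orbits starting on the other side of the synchronization
manifold, are not treated here.

\section{CONCLUSION}

For mutually coupled hyperbolic oscillators with weak transverse
fluctuations, we have proved that desynchronization produces exactly two
physical measures, and we have found all positive moments of their
amplitude. The distance between the oscillators and the two STLEs follow the
single curve $\sigma\Gamma(\kappa+\frac12)/\Gamma(\kappa)$. The pitchfork
describes the range $\lambda\gg\sigma^2$, and the critical exponent at the
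threshold is $1$. On a network whose critical mode has a nonvanishing
quadratic coefficient, the law is linear in both ranges. The extension to
nonuniformly hyperbolic attractors, including that of the R\"ossler system,
remains open.

\begin{thebibliography}{99}
\bibitem{msf} H. Fujisaka and T. Yamada, Prog. Theor. Phys. \textbf{69}, 32
(1983); L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. \textbf{80}, 2109
(1998).
\bibitem{heagy} J. F. Heagy, L. M. Pecora, and T. L. Carroll, Phys. Rev.
Lett. \textbf{74}, 4185 (1995).
\bibitem{AA} S. Acharyya and R. E. Amritkar, \emph{Desynchronization
bifurcation of coupled nonlinear dynamical systems}, arXiv:1101.3130.
\bibitem{blowout} N. Platt, E. A. Spiegel, and C. Tresser, Phys. Rev. Lett.
\textbf{70}, 279 (1993); E. Ott and J. C. Sommerer, Phys. Lett. A
\textbf{188}, 39 (1994).
\bibitem{SB} A. Schenzle and H. Brand, Phys. Rev. A \textbf{20}, 1628 (1979).
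\bibitem{bax} P. H. Baxendale, Probab. Theory Relat. Fields \textbf{99}, 581
(1994).
\bibitem{AMP} S. Aumaitre, K. Mallick, and F. P\'etr\'elis, \emph{Stochastic
bifurcations: a perturbative study}, arXiv:0807.4425.
\bibitem{PYF} A. S. Pikovsky, Z. Phys. B \textbf{55}, 149 (1984); T. Yamada
and H. Fujisaka, Prog. Theor. Phys. \textbf{76}, 582 (1986).
\bibitem{AAN} P. Ashwin, P. J. Aston, and M. Nicol, Physica D \textbf{111},
81 (1998).
\bibitem{KO} G. Keller and A. Otani, arXiv:1208.2888; G. Keller,
arXiv:1209.2287.
\bibitem{ACT} P. Ashwin, E. Covas, and R. Tavakol, \emph{Transverse
instability for non-normal parameters}, arXiv:chao-dyn/9802013.
\bibitem{DL} J. De Simoi and C. Liverani, \emph{Statistical properties of
mostly contracting fast-slow partially hyperbolic systems}, arXiv:1408.5454.
\bibitem{whitney} H. Whitney, Duke Math. J. \textbf{10}, 159 (1943).
\bibitem{ruelle} D. Ruelle, Commun. Math. Phys. \textbf{187}, 227 (1997).
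\bibitem{mix} R. Bowen, Lecture Notes in Mathematics Vol. 470 (Springer,
1975); L.-S. Young, Ann. Math. \textbf{147}, 585 (1998); D. Dolgopyat,
Trans. Amer. Math. Soc. \textbf{356}, 1637 (2004).
\bibitem{mane} R. Ma\~n\'e, \emph{Ergodic Theory and Differentiable
Dynamics} (Springer, 1987), Chap. III.
\bibitem{ugibbs} Ya. B. Pesin and Ya. G. Sinai, Ergodic Theory Dynam.
Systems \textbf{2}, 417 (1982); C. Bonatti, L. J. D\'iaz, and M. Viana,
\emph{Dynamics Beyond Uniform Hyperbolicity} (Springer, 2005), Sec. 11.2.
\bibitem{dolg} D. Dolgopyat, Invent. Math. \textbf{155}, 389 (2004).
\bibitem{artin} E. Artin, \emph{The Gamma Function} (Holt, Rinehart and
Winston, 1964).
\bibitem{BV} C. Bonatti and M. Viana, Israel J. Math. \textbf{115}, 157
(2000).
\bibitem{pers} M. Bena\"im, \emph{Stochastic persistence}, arXiv:1806.08450.
For recent results on invariant measures off a transversally unstable
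subspace in stochastic systems, see M. Hairer and D. Stacy,
arXiv:2607.05097.
\end{thebibliography}
\end{document}
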